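\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Reg}{\operatorname{Reg}}

\begin{document}

\title{Adelic Koba-Nielsen amplitudes, series-parallel arrangements, and natural boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Freund and Witten discovered that the regularized product of the real four-point string amplitude and all its $p$-adic analogues equals one. We determine exactly how far this formula extends. For the multivariate zeta function of an indecomposable rational hyperplane arrangement there are two possibilities. If the matroid is series-parallel, every local integral is a product of Gamma factors and the adelic product equals one. Otherwise the adelic product has no meromorphic continuation to the whole parameter space, and the real integral over a polyhedron of the arrangement is never a finite sum of Gamma products. In both cases the adelic product satisfies a functional equation under matroid duality. For the Koba-Nielsen amplitude with five or more particles, we continue the adelic product to the tube over a bounded polytope and show that every pair of crossing channels produces a natural boundary.
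\end{abstract}

\section{Introduction}

The Koba-Nielsen integrals make sense over every local field $K$. For $K=\R$ and $K=\C$ they are the tree amplitudes of open and closed strings, and for $K=\Q_p$ those of $p$-adic strings. With $n=N+3$ particles they read
\begin{equation}\label{KN}
Z_K^{(N)}(s):=\int_{K^N}\prod_{i=1}^N|x_i|^{s_{0i}}|1-x_i|^{s_{i(N+1)}}
\prod_{1\le i<j\le N}|x_i-x_j|^{s_{ij}}\,dx .
\end{equation}
Bocardo-Gaspar, Veys and Z\'u\~niga-Galindo \cite{BVZ} proved that they converge in a common domain and are meromorphic in $s$. Veys and Z\'u\~niga-Galindo \cite{VZ} treated the real integral over polyhedra and over general hyperplane arrangements. They described its polar locus and expressed it through Gamma functions with holomorphic weights.

In this paper we study how the integrals over the different fields fit together. For four particles the answer is the formula of Freund and Witten \cite{FW},
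\begin{equation}\label{FW}
Z_\R^{(1)}(s)\prod_pZ_{\Q_p}^{(1)}(s)=1,
\end{equation}
where the product is regularized by means of the Riemann zeta function. Brekke, Freund, Olson and Witten \cite{BFOW} asked for the corresponding formula with more particles. They showed that the five-point product converges in a certain region and is not equal to one there, and they left its precise form open. More recently, Jepsen \cite{Jepsen} evaluated the five-point product in regions of the hyperplane $s_{12}=0$, and found that different regions give different meromorphic functions.

We answer the question for all $N$, and for all indecomposable arrangements defined over $\Q$. We form the product in the domain where the integrals themselves converge, with the regularization that gives (\ref{FW}), and call the result the \emph{adelic amplitude}. Theorem \ref{main} says that the following properties are equivalent:
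\begin{itemize}
\item the adelic amplitude equals one;
\item it is meromorphic on the whole parameter space;
\item all the local integrals are products of Gamma factors;
\item a single Archimedean integral is a finite sum of Gamma products;
\item the matroid of the arrangement is series-parallel.
\end{itemize}
For $N\ge2$ the integrals (\ref{KN}) fall outside this class, and Theorem \ref{boundary} locates natural boundaries of their adelic amplitude. What survives of (\ref{FW}) in general is a functional equation, Theorem \ref{duality}. The reason for the failure is local. The $p$-adic integrals vanish along non-linear hypersurfaces inside their domain of convergence, and these hypersurfaces accumulate as $p$ grows.

\smallskip
Several of our tools have a long history. Extracting zeta factors from an Euler product, and obstructing its continuation by local zeros, goes back to Estermann \cite{Est}; see \cite{BEL} for several variables. When the local factor also depends explicitly on $p$, as it does here, Delabarre \cite{Del} obtained natural boundaries under hypotheses on that factor. We construct the zeros directly, and the passage to arbitrary arrangements comes from the theory of matroid minors. The local duality (\ref{localdual}) is the Fourier duality of Gelfand and Graev \cite{GG}, written over a local field. The connection between Gamma products and master functions with a single critical point is familiar from Horn uniformization; see \cite{Huh}.

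\smallskip
Section \ref{prelim} collects the background and defines the adelic amplitude. The main theorems are stated and proved in Section \ref{results}, with the construction of the zeros placed at its end. Section \ref{applications} applies them to graphs, and treats a five-point product that needs no regularization. Section \ref{convex} proves the assertion about Archimedean integrals over polyhedra. Section \ref{specific} lists some classical cases.

\section{Preliminaries}\label{prelim}

\subsection{Arrangements and matroids}

Let $E$ be a finite set with $|E|\ge2$, and let $V\subset\Q^E$ be a subspace of dimension $r$. The equations $y_e=0$, $e\in E$, define an arrangement in $\PP(V)$, in which repeated hyperplanes are allowed. We write $U$ for its complement. Its matroid $M$ assigns to $A\subset E$ the dimension $\rk A$ of the projection of $V$ to $\Q^A$. The dual matroid $M^*$ belongs to $V^\perp$.

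We always assume that $M$ is \emph{connected}, that is, $V$ does not split as a direct sum along a partition of $E$ into two nonempty parts. Then $M^*$ is connected, and a diagonal matrix preserving $V\otimes\C$ is scalar.

One calls $M$ \emph{series-parallel} if it arises from the uniform matroid $U_{1,2}$ by parallel extensions (repeating a hyperplane) and their duals. We use three known facts, in which $\beta(M)=|\chi(U(\C))|$.

\begin{itemize}
\item[(M1)] One has $\beta(M)\ge1$. Moreover, $M$ is series-parallel if and only if $\beta(M)=1$, if and only if $M$ has no minor $U_{2,4}$ or $M(K_4)$ \cite{Crapo,Bry}.
\item[(M2)] Every connected minor of $M$ can be reached by deleting or contracting one element at a time, through connected matroids \cite[Section 4.3]{Oxley}.
\item[(M3)] For generic $u\in\C^E$ with $\sum u_e=0$, the function $\sum u_e\log y_e$ has exactly $\beta(M)$ critical points on $U(\C)$, all nondegenerate \cite{Var,OT}.
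\end{itemize}

The parameter space is $H:=\{s\in\C^E\mid\sum s_e=-r\}$, with real part $H_\R$. For $O\subset H_\R$ put $T(O):=\{s\in H\mid\re s\in O\}$. Let $\Lambda$ be the group of functions $c+\sum n_es_e$ on $H$ with $c,n_e\in\Z$, and let $L:=\{\nu\in\Z^E\mid\sum\nu_e=0\}$. Set $\alpha_A(s):=\rk A+\sum_{e\in A}s_e$, and
\begin{align*}
\cC&:=\{s\in H_\R\mid\alpha_F(s)>0\text{ for all flats }F\ne\emptyset,E\},\\
\cP&:=\{s\in H_\R\mid\alpha_A(s)>0\text{ for all subsets }A\ne\emptyset,E\}.
\end{align*}
The set $-\cP$ is the interior of the base polytope of $M$. It is bounded, and it is nonempty because $M$ is connected. Since $\alpha_{E\setminus e}=-s_e$, comparing a subset with its closure gives
\begin{equation}\label{P}
\cP=\{s\in\cC\mid s_e<0\text{ for all }e\}.
\end{equation}
On $\cP$ we have $-1<s_e<0$. The formula $\rk^*A=|A|+\rk(E\setminus A)-r$ shows that $s\mapsto-1-s:=(-1-s_e)_e$ maps $\cP(M)$ onto $\cP(M^*)$.

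\subsection{Local zeta functions of arrangements}\label{local}

Let $K$ be a local field of characteristic zero, with its normalized absolute value, a nontrivial additive character and the self-dual Haar measure. Tate's factor $\Gamma_K$ is defined by
\begin{equation}\label{Tate}
\int_K\phi(t)|t|^{z-1}dt=\Gamma_K(z)\int_K\hat\phi(t)|t|^{-z}dt,\qquad0<\re z<1,
\end{equation}
for all Schwartz-Bruhat functions $\phi$; see \cite{Tate}. Fix a nonzero rational top form $\omega$ on $V$ and an element $e_0\in E$. Write $|y|^s:=\prod|y_e|^{s_e}$ and
\[
Z_K(V;s):=\int_{\{y\in V\otimes K\,\mid\,y_{e_0}=1\}}|y|^s\,|\omega/dy_{e_0}|,\qquad s\in H .
\]
By homogeneity this does not depend on $e_0$. If $D$ is a nonempty union of connected components of $U(\R)$, then $Z(D;s)$ denotes the real integral restricted to $D$.

On the wonderful resolution \cite{DP} there is one divisor for each flat $F\neq\emptyset,E$, and the integrand has exponent $\alpha_F-1$ along it. Hence these integrals converge on $T(\cC)$ and are meromorphic on $H$; compare \cite[Section 5]{VZ}.

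Suppose that $K$ is non-Archimedean, with ring of integers $\mathcal O$ of volume one and residue field $\mathbb F_q$. We say that $K$ is \emph{good} if the lattice $(V\otimes K)\cap\mathcal O^E$ has volume one and its reduction has matroid $M$. Put
\[
a_F:=q^{-\alpha_F(s)},\qquad b_F:=\frac{a_F}{1-a_F}.
\]
The next formula is known; compare \cite{KU}. In it $\chi_{F',F}$ is the characteristic polynomial of the minor $(M|F)/F'$.

\begin{lemma}
For good $K$, the integral $Z_K(V;s)$ equals
\begin{equation}\label{flags}
W_M(q;s):=\frac{q^{1-r}}{q-1}\sum_{\emptyset=F_0\subsetneq\dots\subsetneq F_{l+1}=E}\ \prod_{i=0}^l\chi_{F_i,F_{i+1}}(q)\prod_{i=1}^lb_{F_i},
\end{equation}
where the sum is over flags of flats. The coefficient of each product $\prod b_{F_i}$ lies in $1+q^{-1}\Z[q^{-1}]$.
\end{lemma}

\begin{proof}
The quantity $(1-q^{-1})Z_K$ is the integral of $|y|^s$ over the primitive vectors of the lattice. For such a vector, the sets $G_j=\{e\mid\operatorname{ord}y_e\ge j\}$ form a decreasing sequence of flats with $G_0=E\ne G_1$. Given $y$ modulo the $j$-th power of the maximal ideal, a prescribed $G_{j+1}$ occurs with probability $q^{-\rk G_j}\chi_{G_{j+1},G_j}(q)$. Summing over the number of times each flat is repeated gives (\ref{flags}). The last assertion holds because $\chi_{F',F}$ is monic of degree $\rk F-\rk F'$, and is divisible by $q-1$ when $F'\neq F$.
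\end{proof}

\subsection{Koba-Nielsen local zeta functions}\label{KNsection}

The integral (\ref{KN}) belongs to the complete graph on $\{0,\dots,N+1\}$. Here $V$ consists of the vectors $(x_j-x_i)_{i<j}$, and $e_0=\{0,N+1\}$. We add a label $\infty$ and define $s_{a\infty}$ by requiring $\sum_{b\ne a}s_{ab}=-2$ for each of the $n$ labels $a$. For a set $I$ of labels put
\[
\alpha_I:=|I|-1+\sum_{\{a,b\}\subset I}s_{ab},
\]
so that $\alpha_I=\alpha_{I^c}$. A \emph{channel} is a set $I$ with $2\le|I|\le n-2$, taken up to complement. Two channels $I,J$ \emph{cross} if $I\cap J$, $I\setminus J$, $J\setminus I$ and $(I\cup J)^c$ are all nonempty. The set $\cC$ is defined by $\alpha_I>0$ for all channels $I$.

For good $K$ one has the tree expansion
\begin{equation}\label{trees}
Z_K^{(N)}(s)=\sum_{\cT}c_\cT(q^{-1})\prod_{I\in\cT}b_I,\qquad c_\cT\in1+t\Z[t],
\end{equation}
where $\cT$ runs through the sets of pairwise non-crossing channels, and $a_I,b_I$ are formed from $\alpha_I$ as above \cite{BFOW}. This is also Denef's formula \cite[Section 3]{Denef} on the moduli space $\overline{\mathfrak M}_{0,n}$: the number $c_\cT(q^{-1})$ is $q^{-N}(q-1)^{|\cT|}$ times the number of $\mathbb F_q$-points of the stratum indexed by $\cT$.

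Number the labels $1,\dots,n$ in any order, and call the channels that are intervals \emph{chords}. The $\alpha_I$ of the chords are affine coordinates on $H$. Indeed, there are $n(n-3)/2=\dim H$ of them, and
\begin{equation}\label{chords}
s_{ab}=\alpha_{[a,b]}+\alpha_{[a+1,b-1]}-\alpha_{[a,b-1]}-\alpha_{[a+1,b]}\qquad(a<b),
\end{equation}
where the intervals that are not channels have constant $\alpha$. At the origin of these coordinates, $s_{ab}=-1$ for cyclically adjacent labels and $s_{ab}=0$ otherwise. There every channel that is not a chord has $\alpha_I\ge1$.

\subsection{The adelic amplitude}

Fix a number field $k$; open strings correspond to $k=\Q$, and closed strings to imaginary quadratic $k$. Give its completions $k_v$ the components of a nontrivial character of the adeles modulo $k$. Let $S$ be a finite set of places such that $k_v$ is good for $v\notin S$, and write $Z_v$, $\Gamma_v$, $q_v$ for the local objects. Put $\zeta^S(z):=\prod_{v\notin S}(1-q_v^{-z})^{-1}$. If $\mu\in\Lambda$ is the constant function $1$, we interpret $\zeta^S(\mu)$ as the residue of $\zeta^S$ at $1$.

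\begin{lemma}\label{reg}
Let $O\subset H_\R$ be open and convex, and let $\lambda_1,\dots,\lambda_m\in\Lambda$ be positive on $O$. Let $R\in\Z[[X_1,\dots,X_m]]$ have constant term $1$ and converge on the open unit polydisc. Put $R_v:=R(q_v^{-\lambda_1},\dots,q_v^{-\lambda_m})$. For each relatively compact open $O'\subset O$, there are finitely many $\mu\in\Lambda$, positive on $O$, and integers $\gamma_\mu$ such that
\[
h_v:=R_v\prod_\mu(1-q_v^{-\mu})^{\gamma_\mu}=1+O(q_v^{-2})
\]
uniformly on $T(O')$. The expression
\begin{equation}\label{defreg}
\Reg(R_v):=\prod_\mu\zeta^S(\mu)^{\gamma_\mu}\prod_{v\notin S}h_v
\end{equation}
depends only on the functions $R_v$, is multiplicative in them, and defines a meromorphic function on $T(O)$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $\lambda_i\ge\delta$ on $O'$ for all $i$. Multiplying $R$ by integer powers of factors $1-X^j$, degree by degree, we remove all its nonconstant terms of degree at most $2/\delta$. This gives the $h_v$.

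Two choices differ by a product $\prod(1-q_v^{-\mu})^{n_\mu}=1+O(q_v^{-2})$, with distinct $\mu$ and nonzero $n_\mu$. At a point of $O'$ where these $\mu$ take distinct values, the smallest value must be at least $2$. So all these $\mu$ are at least $2$ on $O'$. Then each $\zeta^S(\mu)$ equals its Euler product, and the two versions of (\ref{defreg}) agree. The other assertions follow.
\end{proof}

By (\ref{flags}), the lemma applies to $R_v=Z_v$ and $O=\cC$. We define the \emph{adelic amplitude}
\[
\A(V;s):=\Reg(Z_v)\prod_{v\in S}Z_v(V;s),\qquad s\in T(\cC).
\]
It is a nonzero meromorphic function, independent of $S$ and, by the product formula, of $\omega$. In the Koba-Nielsen case we write $\A^{(N)}(s)$.

For $v\notin S$ we have $\Gamma_v(z)=(1-q_v^{z-1})/(1-q_v^{-z})$. If $\lambda\in\Lambda$ satisfies $0<\lambda<1$ on $O$, then $\Reg(\Gamma_v(\lambda))=\zeta^S(\lambda)/\zeta^S(1-\lambda)$. Tate's global functional equation therefore says that
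\begin{equation}\label{global}
\Reg(\Gamma_v(\lambda))\prod_{v\in S}\Gamma_v(\lambda)=1 .
\end{equation}

\section{The main results}\label{results}

A \emph{Gamma product} is a function $c(s)\rho(s)e^{\ell(s)}\prod_j\Gamma(\lambda_j(s))^{\pm1}$ on $H$. Here $\rho$ is rational, $\ell$ is affine, the $\lambda_j$ are finitely many affine functions with rational linear part, and $c$ is meromorphic and periodic under a subgroup of finite index in $L$. In particular, trigonometric factors are allowed.

\begin{theorem}\label{main}
Let $V\subset\Q^E$ have connected matroid $M$. The following are equivalent.
\begin{itemize}
\item[(i)] $M$ is series-parallel.
\item[(ii)] There are $c,c_e\in\Q^\times$, signs, and $\lambda_j\in\Lambda$ with $0<\lambda_j<1$ on $\cP$, such that for every $K$
\[
Z_K(V;s)=|c|\prod_e|c_e|^{s_e}\prod_j\Gamma_K(\lambda_j(s))^{\pm1}.
\]
\item[(iii)] $\A(V;s)=1$.
\item[(iv)] $\A(V;s)$ has a meromorphic continuation to $H$.
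\item[(v)] At least one of the functions $Z_\C(V;s)$ and $Z(D;s)$, for $D$ a nonempty union of components of $U(\R)$, is a finite sum of Gamma products.
\end{itemize}
\end{theorem}

\begin{theorem}\label{duality}
For every $V$ with connected matroid, $\A(V;s)=\A(V^\perp;-1-s)$ on $T(\cP)$.
\end{theorem}

For the Koba-Nielsen integrals we can say where the continuation stops. By (\ref{trees}),
\begin{equation}\label{Q}
Z_v^{(N)}(s)\prod_{I\text{ channel}}(1-a_I)=1+\sum_{\lambda\in\Sigma_N}m_\lambda q_v^{-\lambda(s)}=:Q_v(s),
\end{equation}
where the finite set $\Sigma_N\subset\Lambda$ and the nonzero integers $m_\lambda$ do not depend on $v$. Each $\lambda\in\Sigma_N$ is a nonempty sum of terms $\alpha_I$ and $1$. Hence
\[
\Omega_N:=\{s\in H_\R\mid\lambda(s)>0\text{ for all }\lambda\in\Sigma_N\}
\]
contains $\cC$. A boundary point of a tube is called \emph{singular} for a function on the tube if the function has no meromorphic extension to a neighborhood of that point.

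\begin{theorem}\label{boundary}
Let $N\ge2$. Then $\Omega_N$ is a bounded polytope, and $\A^{(N)}$ continues meromorphically to $T(\Omega_N)$. For every pair of crossing channels $I,J$, the hyperplane $\alpha_I+\alpha_J=0$ supports a facet of $\Omega_N$. Every $s$ whose real part lies in such a facet is singular for $\A^{(N)}$.
\end{theorem}

For example, $\re(s_{ab}+s_{ac})=-2$ carries a natural boundary for any three distinct labels $a,b,c$. We make no claim about other facets of $\Omega_N$.

The negative statements rest on the following result. A zero of a holomorphic function is called \emph{curved} if some local irreducible component of the zero set at that point is not contained in an affine hyperplane.

\begin{proposition}\label{zeros}
For all sufficiently large $q$ the following hold.
\begin{itemize}
\item[(a)] If $M=U_{2,4}$ or $M=M(K_4)$, then $W_M(q;\cdot)$ has a curved zero in $T(\cP)$.
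\item[(b)] Let $M$ be the Koba-Nielsen matroid with $N\ge2$, and let $I,J$ be crossing channels. Then $W_M(q;\cdot)$ has a curved zero in $T(\cC)$ whose real part tends, as $q\to\infty$, to a point $\sigma$ with $\alpha_I(\sigma)=\alpha_J(\sigma)=0$. Near $\sigma$, the set $\Omega_N$ coincides with $\{\alpha_I+\alpha_J>0\}$.
\end{itemize}
\end{proposition}

Its proof is a computation, given in Subsection \ref{zerosproof}. We begin with the positive statements.

\begin{proof}[Proof of Theorem \ref{duality}]
Give $V^\perp=(\Q^E/V)^*$ the rational top form induced by $\omega$. Then $\int_{V\otimes K}\Phi=\int_{V^\perp\otimes K}\hat\Phi$ for Schwartz-Bruhat functions $\Phi$ on $K^E$. Take $\Phi=\bigotimes_e\phi_e$ and $s\in T(\cP)$, and put
\[
\mathcal I(V,\Phi;s):=\int_{\{g\in(K^\times)^E\mid g_{e_0}=1\}}|g|^{-s}\int_{V\otimes K}\Phi(gy)\,|\omega(y)|\prod_{e\ne e_0}\frac{dg_e}{|g_e|}.
\]
Write $y=ty'$ with $y'_{e_0}=1$, and use $y'$ and the $tg_ey'_e$ as new variables. Since $\sum s_e=-r$, we get
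\[
\mathcal I(V,\Phi;s)=Z_K(V;s)\prod_e\int_K\phi_e(t)|t|^{-s_e-1}dt .
\]
The same computation and (\ref{P}) show that $\mathcal I$ converges absolutely.

The Fourier transform of $y\mapsto\Phi(gy)$ is $\eta\mapsto\prod|g_e|^{-1}\hat\Phi(g^{-1}\eta)$. Replacing $g$ by $g^{-1}$ therefore gives $\mathcal I(V,\Phi;s)=\mathcal I(V^\perp,\hat\Phi;-1-s)$. By (\ref{Tate}),
\begin{equation}\label{localdual}
Z_K(V^\perp;-1-s)=Z_K(V;s)\prod_e\Gamma_K(-s_e).
\end{equation}
As $0<-s_e<1$ on $\cP$, the theorem follows from Lemma \ref{reg} and (\ref{global}).
\end{proof}

\begin{proposition}\label{if}
If $M$ is series-parallel, then (ii) holds. Moreover, (ii) implies (iii) and (v).
\end{proposition}

\begin{proof}
For $U_{1,2}$ the domain of integration is a point, and (ii) holds without Gamma factors. By (\ref{localdual}), property (ii) passes from $V$ to $V^\perp$. It remains to treat a parallel extension.

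Suppose that $y_f=cy_e$ on $V$, and let $V'$ be the projection of $V$ forgetting $f$. Then $Z_K(V;s)=|c|^{s_f}Z_K(V';s')$, where $s'_e=s_e+s_f$ and the other coordinates are unchanged. The map $s\mapsto s'$ sends $\cP(M)$ into $\cP(M\setminus f)$. So (ii) passes from $V'$ to $V$.

Now (iii) follows from (ii) by (\ref{global}) and the product formula. Also (v) follows, because $\Gamma_\C$ is an exponential times a quotient of two ordinary Gamma functions.
\end{proof}

For the converse, we first transport the zeros from a minor to $M$.

\begin{lemma}\label{minors}
If $M$ is not series-parallel, then $W_M(q;\cdot)$ has a curved zero in $T(\cP)$ for all sufficiently large $q$.
\end{lemma}

\begin{proof}
By (M1), (M2) and Proposition \ref{zeros}(a), it suffices to treat one step. Let $M'$ be $M\setminus e$ or $M/e$, connected and with at least four elements. Assume that $W_{M'}(q;\cdot)$ has a curved zero $s'\in T(\cP(M'))$.

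\smallskip\noindent\textsc{Deletion.} Put $s^0:=(s',0)$ and $G:=W_M$. For a flat $F\ne\emptyset,E,\{e\}$ we have $\re\alpha_F(s^0)\ge\re\alpha^{M'}_{F\setminus e}(s')>0$, and $\alpha_{\{e\}}(s^0)=1$. So $G$ is holomorphic near $s^0$. By the integral representation, its restriction to $\Pi:=\{s_e=0\}$ is $W_{M'}$.

\smallskip\noindent\textsc{Contraction.} Since $M/e$ has no loops, $\{e\}$ is a flat. Put $s^0:=(s',-1)$ and $G:=(1-a_{\{e\}})W_M$. For a flat $F\ne\emptyset,E,\{e\}$ we again have $\re\alpha_F(s^0)\ge\re\alpha^{M'}_{F\setminus e}(s')>0$. So $G$ is holomorphic near $s^0$. On $\Pi:=\{s_e=-1\}$, only the flags in (\ref{flags}) with $F_1=\{e\}$ contribute to $G$, and they give $(1-q^{-1})W_{M'}$.

\smallskip
In both cases, a non-linear component of $\{W_{M'}=0\}$ at $s'$ lies in an irreducible component $Y$ of $\{G=0\}$ at $s^0$. We have $Y\ne\Pi$, since $W_{M'}\not\equiv0$. Also $Y$ is not a hyperplane, for otherwise $Y\cap\Pi$ would be a hyperplane of $\Pi$. Choose a representative of $Y$ with connected regular locus, so that all its points are curved zeros of $G$.

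The function $s_e$ is nonconstant on $Y$, hence open. Thus $Y$ has points arbitrarily close to $s^0$ with $-1<\re s_e<0$. By (\ref{P}) they lie in $T(\cP(M))$, and there $G$ and $W_M$ have the same zeros.
\end{proof}

\begin{proposition}\label{onlyif}
Suppose that, for infinitely many $v\notin S$, the function $Z_v$ has a curved zero $s^v\in T(\cC)$, and that $\re s^v\to\sigma$ as $q_v\to\infty$. Then $\A(V;\cdot)$ has no meromorphic extension near any point with real part $\sigma$.
\end{proposition}

\begin{proof}
The factors with $v\in S$ are meromorphic on $H$ and nonzero, so we may work with $f:=\Reg(Z_v)$. Formula (\ref{defreg}) shows two things. First, at any given point of $T(\cC)$ only finitely many $Z_v$ vanish. Second, the zeros and poles of the zeta factors lie on a locally finite family of hyperplanes, so $f$ vanishes along every non-linear component of every $\{Z_v=0\}$ in $T(\cC)$.

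Let $\re s^*=\sigma$. The function $Z_v$ is periodic under $(2\pi i/\log q_v)L$, and the mesh of this lattice tends to zero. We may therefore arrange that $s^v\to s^*$.

Assume that $f$ extends meromorphically to a ball around $s^*$. Only finitely many irreducible components of its divisor meet a smaller ball. So one component $Y$ shares a nonempty open subset with $\{Z_v=0\}\cap T(\cC)$ for infinitely many $v$. For these $v$, the entire function $Z_v\prod_F(1-a_F)$ vanishes on all of $Y$. Since $Y$ meets $T(\cC)$, infinitely many $Z_v$ vanish at one point of $T(\cC)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{if} gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (ii)$\Rightarrow$(v), while (iii)$\Rightarrow$(iv) is trivial. If (i) fails, Lemma \ref{minors} provides curved zeros in $T(\cP)$. As $\cP$ is bounded, a subsequence of their real parts converges, and Proposition \ref{onlyif} shows that (iv) fails. Finally, (v)$\Rightarrow$(i) is Theorem \ref{gamma} below.
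\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary}]
By (\ref{Q}), on $T(\cC)$ we have
\[
\A^{(N)}=\Reg(Q_v)\prod_{I\text{ channel}}\zeta^S(\alpha_I)\prod_{v\in S}Z_v^{(N)} .
\]
Lemma \ref{reg} with $O=\Omega_N$ shows that the right side is meromorphic on $T(\Omega_N)$.

Put $\mu:=\alpha_I+\alpha_J$. By Proposition \ref{zeros}(b), the hyperplane $\mu=0$ supports a facet having $\sigma$ in its relative interior. By Proposition \ref{onlyif}, all points with real part $\sigma$ are singular.

We spread the singularities by the Hartogs-Levi theorem \cite[Chapter 1]{Siu}. It concerns a function $f(z,w)$ meromorphic near $\{z_0\}\times B$, with $B$ a domain in $\C^m$. Let $R(w)$ be the supremum of the radii of the closed discs $\Delta$ around $z_0$ such that $f$ extends meromorphically to a neighborhood of $\Delta\times\{w\}$. The theorem says that $-\log R$ is plurisubharmonic.

Complete $\mu$ to affine coordinates $(\mu,w)$ defined over $\R$. Let $B$ be the tube over a convex, relatively compact open subset of the open facet, containing $\sigma$. For small $\epsilon>0$, the set $\{0<\re\mu<3\epsilon\}\times B$ lies in $T(\Omega_N)$. Fix $\tau\in\R$ and take $z_0=\epsilon+i\tau$. Then $R\ge\epsilon$ on $B$, with equality above $\sigma$. By the maximum principle, $R\equiv\epsilon$. The only point of the closed disc of radius $\epsilon$ with $\re\mu=0$ is $i\tau$, so $(i\tau,w)$ is singular for all $w\in B$. We let $B$ and $\tau$ vary. As the singular points form a closed set, they fill the tube over the whole facet.

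Finally, fix a label $a$. On $\Omega_N$, the $n-1$ numbers $\alpha_{\{a,b\}}$ have positive pairwise sums, and their total is $n-3$. So each lies between $-(n-3)$ and $n-3$, and $\Omega_N$ is bounded.
\end{proof}

\begin{remark}
The proof of Proposition \ref{onlyif} uses only that $f$ is nonzero and vanishes along the non-linear zero sets of the local integrals. So no other choice of convergence factors on $T(\cC)$ removes the obstruction, as long as their zeros and poles lie on hyperplanes.
\end{remark}

\subsection{Proof of Proposition \ref{zeros}}\label{zerosproof}

We rescale $H$ near a boundary point of $\cC$, using affine coordinates $(z,w)$ that depend on $q$. The following observation is a consequence of the implicit function theorem.

\smallskip\noindent
$(*)$ \emph{Suppose that holomorphic functions $f_q$ converge uniformly near $(z^0,g(z^0))$ to a unit times $w-g(z)$, and that some second derivative of $g$ is nonzero at $z^0$. Then, for large $q$, the function $f_q$ has a curved zero $(z^0,w_q)$, and $w_q\to g(z^0)$.}

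\smallskip\noindent
Indeed, the zero set of $f_q$ is locally the graph of a function $g_q$, and $g_q\to g$ together with all derivatives.

\medskip\noindent\textsc{Case 1:} $M=U_{2,4}$. Here $\alpha_1+\dots+\alpha_4=2$, and (\ref{flags}) gives
\[
W_M=\Bigl(1-\frac1q\Bigr)\Bigl(\frac{1-a_1a_2}{(1-a_1)(1-a_2)}+b_3+b_4\Bigr)-\frac2q .
\]
Define $z_1,z_2,w$ by
\[
\alpha_1,\alpha_2=\frac{\mp z_1+w/(2q)}{\log q},\qquad
\alpha_3,\alpha_4=1+\frac{\mp z_2-w/(2q)}{\log q}.
\]
Near $z_1=z_2=\pi i$, $w=16$, we have uniformly
\[
qW_M\longrightarrow\frac{w}{2-2\cosh z_1}-(2-2\cosh z_2).
\]
Apply $(*)$ with $g=(2-2\cosh z_1)(2-2\cosh z_2)$. At the resulting zero, the real parts of the $\alpha_e$ are $\eta,\eta,1-\eta,1-\eta$, where $\eta=\re w_q/(2q\log q)$ is small and positive. So the zero lies in $T(\cP)$.

\medskip\noindent\textsc{Case 2:} the Koba-Nielsen matroid, $n\ge5$. Replacing $I$ or $J$ by its complement, we may assume that $|(I\cup J)^c|\ge2$. Put $P_1=I\setminus J$, $P_2=I\cap J$, $P_3=J\setminus I$, and split $(I\cup J)^c$ into nonempty sets $P_4,P_5$. Number the labels so that $P_1,\dots,P_5$ are consecutive intervals. Then $I$, $J$ and
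\[
I':=P_1\cup P_2\cup P_3,\qquad J':=P_2\cup P_3\cup P_4
\]
are distinct chords. The non-crossing pairs among them are $\{I,I'\}$, $\{J,I'\}$ and $\{J,J'\}$.

Define $\sigma\in H_\R$ by $\alpha_I=\alpha_J=\alpha_{I'}=0$, $\alpha_{J'}=\delta$, and $\alpha=2\delta$ for all other chords. By Subsection \ref{KNsection}, we can fix $\delta\in(0,\frac12)$ so small that $\alpha(\sigma)>2\delta$ for all channels that are not chords.

The terms of $Q_v$ whose exponent vanishes at $\sigma$ add up to
\[
(1+b_{I'})(1+b_I+b_J)(1-a_I)(1-a_J)(1-a_{I'})=1-a_Ia_J,
\]
and all other exponents are positive at $\sigma$. This proves the assertion about $\Omega_N$.

Put $\varepsilon:=q^{-\delta}$, and introduce coordinates by
\[
\alpha_I,\alpha_J=\frac{\mp z_1+\varepsilon w/2}{\log q},\qquad
\alpha_{I'}=\frac{-z_2+\varepsilon w/2}{\log q},\qquad
\alpha_{J'}=\delta-\frac{z_3}{\log q},
\]
and by $\alpha=2\delta-z_j/\log q$, $j\ge4$, for the remaining chords. We work near $z^0=(\pi i,\pi i,\pi i,0,\dots,0)$ and $w=4$. There $b_I,b_J,b_{I'}$ are bounded, $b_{J'}=O(\varepsilon)$, and all other $b$, as well as $1/q$, are $O(\varepsilon^2)$. So (\ref{trees}) yields
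\[
W_M=(1+b_{I'})(1+b_I+b_J)+b_{J'}(1+b_J)+O(\varepsilon^2).
\]
Since $1+b_I+b_J=(1-e^{-\varepsilon w})/((1-a_I)(1-a_J))$, we obtain uniformly
\[
\varepsilon^{-1}W_M\longrightarrow
\frac{w+e^{z_3}(1-e^{z_1})(1-e^{z_2})}{(1-e^{z_1})(1-e^{-z_1})(1-e^{z_2})}.
\]
By $(*)$ there is a curved zero $(z^0,w_q)$ with $w_q\to4$. At this zero, $\alpha_I,\alpha_J,\alpha_{I'}$ have the same real part $\eta=\varepsilon\re w_q/(2\log q)>0$, and the other chords have the same real part as at $\sigma$. Hence the zero lies in $T(\cC)$ for large $q$, and its real part tends to $\sigma$. This proves (b).

For $M(K_4)$ take $n=5$ and $P_j=\{j\}$, with $5$ playing the role of $\infty$. The real parts of $s_{12},s_{23},s_{34}$ are $\eta-1,\eta-1,2\delta-1$. By (\ref{chords}), those of $s_{13},s_{24},s_{14}$ are $-\eta,-\eta-\delta,-\delta$. All six are negative, so the zero lies in $T(\cP)$ by (\ref{P}). This completes (a). \qed

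\section{Applications}\label{applications}

\subsection{Amplitudes supported on a graph}

Let $G$ be a $2$-connected simple graph on $\{0,\dots,N+1\}$ containing the edge $\{0,N+1\}$. In (\ref{KN}), set $s_{ij}=0$ whenever $\{i,j\}$ is not an edge of $G$. The result is the zeta function of the graphic arrangement of $G$. Graphic matroids have no minor $U_{2,4}$, so Theorem \ref{main} gives the following.

\begin{corollary}
If $G$ has no $K_4$ minor, its adelic amplitude equals one. Otherwise its adelic amplitude has no meromorphic continuation to the whole parameter space.
\end{corollary}

For instance, take the path $0,1,\dots,N$ and join each of its vertices to $N+1$. For every $N$, this gives a Freund-Witten formula for the integrals
\[
\int_{K^N}|x_1|^{s_{01}}\prod_{i=1}^{N-1}|x_i-x_{i+1}|^{s_{i(i+1)}}\prod_{i=1}^N|1-x_i|^{s_{i(N+1)}}dx .
\]

\subsection{The convergent five-point product}

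Outside $T(\cC)$, the product of the rational functions $Z_v^{(2)}$ may converge with no regularization at all \cite{BFOW}. Products formed in different regions need not be continuations of one another \cite{Jepsen}, and we do not classify all such regions. We show that a natural boundary also appears in one of them.

Label the particles by $\Z/5\Z$ and use the coordinates $X_i:=\alpha_{\{i,i+1\}}$. The other five channels have $\alpha_{\{i,i+2\}}=1+X_{i+3}-X_i-X_{i+1}$.

\begin{proposition}
Let $O$ be a small ball in $H_\R$ around $(X_1,\dots,X_5)=(0,8,4,4,8)$. The product $\prod_{v\notin S}Z_v^{(2)}$ converges absolutely on $T(O\cap\{X_1>0\})$, and every point of $T(O\cap\{X_1=0\})$ is singular for it.
\end{proposition}

\begin{proof}
Formula (\ref{trees}) reads
\[
q^2Z^{(2)}_v=(q-2)(q-3)+(q-1)(q-2)\sum_Ib_I+(q-1)^2\sum_{\{I,J\}}b_Ib_J,
\]
where $I$ runs over the two-element sets and $\{I,J\}$ over the disjoint pairs of them. On $O$ we have $X_i>2$ for $i\ne1$, and $\alpha_{\{i,i+2\}}<-2$ for all $i$. The corresponding $b$ are $O(q^{-2})$ and $-1+O(q^{-2})$, respectively. With $a=q^{-X_1}$ and $|a|\le1$, substitution gives
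\[
(1-a)Z_v^{(2)}=1-(1+q^{-1})a+O(q^{-2}).
\]
So the product converges absolutely for $\re X_1>0$, to a nonzero holomorphic function.

Fix $X_2,\dots,X_5$. By Rouch\'e's theorem, for large $q$ and each $j\in\Z$ there is a zero with
\[
\bigl|X_1\log q-\log(1+q^{-1})-2\pi ij\bigr|<\frac1{2q}.
\]
These zeros satisfy $\re X_1>0$, and they accumulate at every point of the imaginary axis. If the product extended meromorphically near a boundary point, its zeros on a general line in the $X_1$-direction would be isolated there. This is a contradiction.
\end{proof}

\section{Extension to integrals over convex subsets}\label{convex}

Every polyhedron bounded by hyperplanes of the arrangement is, up to a null set, a union of components of $U(\R)$. The next theorem therefore covers the domains of \cite{VZ}, with $\varphi\equiv1$. It shows that for $N\ge2$ the holomorphic weights of the Gamma expansions in \cite{VZ} cannot all be Gamma products themselves.

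\begin{theorem}\label{gamma}
Let $Z$ be $Z_\C(V;\cdot)$, or $Z(D;\cdot)$ for a nonempty union $D$ of components of $U(\R)$. If $Z$ is a finite sum of Gamma products, then $M$ is series-parallel.
\end{theorem}

\begin{proof}
In the complex case put $D=U(\C)$. Let $d$ be the real dimension of $D$, and let $|\cdot|$ be the normalized absolute value of the field in question.

\smallskip\noindent\textsc{Step 1: a difference equation.}
There is an even $m>0$ such that $G(s+\nu)/G(s)$ is rational for every nonzero summand $G$ and every $\nu\in mL$. Fix such a $\nu$, and let $\tau$ be the shift $s\mapsto s+\nu$. The first summand is killed by a nonzero operator $A_1\tau-B_1$ with polynomial coefficients. This operator multiplies the other summands by rational functions. Repeating the argument, we find
\[
\mathcal LZ=0,\qquad\mathcal L=(A_l\tau-B_l)\cdots(A_1\tau-B_1).
\]
Let $A_j^+$ and $B_j^+$ be the homogeneous parts of $A_j$ and $B_j$ of degree $\max(\deg A_j,\deg B_j)$. They are polynomials on $L\otimes\C$, not both zero. Shifts do not change leading parts, so the part of $\mathcal L$ of highest degree in $s$ is
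\[
\mathcal L^+(u,\tau)=\prod_j\bigl(A_j^+(u)\tau-B_j^+(u)\bigr).
\]

\smallskip\noindent\textsc{Step 2: stationary phase.}
Take $u\in L\otimes\R$ generic in the sense of (M3), with $u_F:=\sum_{e\in F}u_e\ne0$ for all flats $F\ne\emptyset,E$. Put $\varphi_u:=\sum u_e\log|y_e|$. We claim that, for each $s\in H$ and $t\to+\infty$,
\begin{equation}\label{phase}
t^{d/2}Z(s+itu)=\sum_yc_y\,e^{it\varphi_u(y)}|y|^s+o(1).
\end{equation}
Here $y$ runs over the critical points of $\varphi_u$ in $D$, normalized by $y_{e_0}=1$, and the $c_y$ are nonzero and independent of $s$. In the complex case $c_y>0$, because the Hessian of the real part of a holomorphic function has signature zero.

To prove the claim, use a partition of unity on the wonderful resolution. Away from the boundary divisors, the ordinary stationary phase formula applies. A small neighborhood of a boundary point contributes the analytic continuation of
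\[
\int g(\xi)\,e^{it\varphi_u}\prod_{j=1}^h|\xi_j|^{\alpha_{F_j}(s)-1}d\xi,\qquad
\varphi_u=\sum_{j=1}^hu_{F_j}\log|\xi_j|+\psi(\xi).
\]
The functions $g$ and $\psi$ are smooth, $g$ has compact support, and in the real case the integral is over a union of orthants.

The continuation is obtained by a number of integrations by parts in the $\xi_j$ that depends only on $s$. The resulting denominators $\alpha_{F_j}(s)+itu_{F_j}+j'$, with $j'\in\Z$, are bounded away from zero for large $t$. So the contribution is $O(t^C)$, with $C$ depending only on $s$.

Now let $\theta$ be the radial vector field in $\xi_1$. The function $\theta\varphi_u$ is smooth, and it is nonzero near the boundary point since $u_{F_1}\ne0$. Integration by parts with $\theta$ replaces $g$ by $t^{-1}g_1$, with $g_1$ of the same kind and independent of $t$. This identity holds for large exponents, and hence by continuation. Iterating it, we see that the contribution decreases faster than any power of $t$. This proves (\ref{phase}).

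\smallskip\noindent\textsc{Step 3: the critical variety.}
Applying $\mathcal L$ to (\ref{phase}), we get, for every $s$,
\[
\sum_yc_y\,e^{it\varphi_u(y)}\,\mathcal L^+(u,|y|^\nu)\,|y|^s\longrightarrow0 .
\]
Group the critical points according to the vector $(|y_e|)_e$. The functions $s\mapsto|y|^s$ of different groups are linearly independent, so $\mathcal L^+(u,|y|^\nu)\sum c_y=0$ for each group. In the complex case the sum is positive. In the real case, the group of $y$ is a single point unless $\epsilon y\in V\otimes\R$ for a non-scalar diagonal sign matrix $\epsilon$. As $M$ is connected, this confines $y$ to finitely many proper subspaces. Outside these subspaces we conclude that $\mathcal L^+(u,|y|^\nu)=0$.

Consider the variety of pairs $(y,u)$ with $y$ critical,
\[
\mathfrak X:=\{(y,u)\in U(\C)\times\C^E\mid(u_e/y_e)_e\in V^\perp\otimes\C\}.
\]
It is a vector bundle over $U(\C)$, hence irreducible. By (M1) and (M3), its projection to $L\otimes\C$ is dominant, of degree $\beta(M)$. The real pairs $(y,u)$ with $y\in D$ that satisfy the genericity conditions above are therefore Zariski dense in $\mathfrak X$. For them, $|y|^\nu$ equals $y^\nu$ in the real case and $y^{2\nu}$ in the complex case. By irreducibility, one factor of $\mathcal L^+$, evaluated at this monomial, vanishes on all of $\mathfrak X$. By dominance, that factor has $A_j^+\ne0$. Thus $y^{2\nu}$ is a rational function of $u$ on $\mathfrak X$.

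This holds for every $\nu\in mL$. So two critical points $y,y'$ for the same generic $u$ satisfy $y'=\epsilon y$, with $\epsilon$ diagonal and $\epsilon^{2m}=1$. If $\epsilon$ is not scalar, then $y$ again lies in one of finitely many proper subspaces of $V\otimes\C$. This does not happen for generic $u$, since $\mathfrak X$ is irreducible and $\dim\mathfrak X=\dim L\otimes\C$. Hence $\beta(M)=1$, and $M$ is series-parallel by (M1).
\end{proof}

\section{Specific integrals}\label{specific}

\subsection{The Veneziano and Virasoro-Shapiro amplitudes}

For $N=1$ the matroid is $U_{2,3}$, whose dual has rank one. Formula (\ref{localdual}) gives
\[
Z_K^{(1)}(s)=\Gamma_K(1+s_{01})\,\Gamma_K(1+s_{12})\,\Gamma_K(-1-s_{01}-s_{12}),
\]
and Theorem \ref{duality} is exactly the Freund-Witten formula.

\subsection{The five-point amplitude}

Exchanging each edge $e$ of $K_4$ with the opposite edge $\bar e$, with suitable signs, carries $V$ to $V^\perp$. Theorem \ref{duality} becomes
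\[
\A^{(2)}(s)=\A^{(2)}(s^*),\qquad s^*_e=-1-s_{\bar e}.
\]
So the five-point adelic amplitude has a functional equation of its own, although by Theorem \ref{boundary} it has a natural boundary along each of the thirty hyperplanes $\re(s_{ab}+s_{ac})=-2$.

\subsection{Lauricella, Selberg and Dotsenko-Fateev-like integrals}

For distinct rational numbers $t_1,\dots,t_m$, the integral $\int_K\prod_j|x-t_j|^{s_j}dx$ has matroid $U_{2,m+1}$. Its adelic amplitude equals one for $m=2$, and is not meromorphic on $H$ for $m\ge3$.

For $N\ge2$, Theorem \ref{gamma} applies to the real integral (\ref{KN}) restricted to the cube $[0,1]^N$ or to the ordered simplex. Selberg's formula evaluates these integrals as Gamma products when the $s_{0i}$, the $s_{i(N+1)}$ and the remaining $s_{ij}$ each take a common value. The theorem shows that no finite sum of Gamma products extends that formula to independent exponents.

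\end{document}
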